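\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\ray}{\mathrm{ray}}
\newcommand{\nxt}{\mathrm{next}}

\title{An Optimal Trade-off for Output-Sensitive\\ Subpath Convex Hull Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the subpath convex hull query problem: Store a simple path of $n$ vertices so that the convex hull of the portion between any two of its vertices can be retrieved quickly. The best previous data structure, due to Wang [SoCG 2020], has $O(n)$ space and $O(\log n)$ query time. Its construction sorts the vertices and thus takes $O(n\log n)$ time.

We give a deterministic data structure of $O(n)$ space that is built in $O(n)$ time, without sorting, and answers a query in $O(\log h+\log\log\log n)$ time, where $h$ is the number of vertices of the requested hull. The answer gives constant-time access to the hull vertices by position, so each standard binary search on the hull takes $O(\log h)$ time. More generally, for every $t\geq 1$, we obtain query time $O(\log h+t)$ with $O(n)$ space and $O(n+n\log\log n/2^t)$ preprocessing time.

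We also prove that this trade-off is optimal in the algebraic computation tree model, up to a constant factor in $t$, even for monotone paths. In particular, query time $O(\log h)$ needs $\Theta(n\log\log n)$ preprocessing time, and with linear preprocessing time the term $\log\log\log n$ cannot be avoided.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\pi$ be a simple polygonal path with $n$ vertices in the plane. In a {\em subpath hull query} we are given two vertices of $\pi$, and we have to return the convex hull of the part of $\pi$ between them, in a form that allows binary search. We always write $h$ for the number of vertices of this hull.

Guibas, Hershberger, and Snoeyink~\cite{GHS} introduced compact interval trees for this problem. They obtained $O(\log n\log\log n)$ query time with $O(n)$ space, and $O(\log n)$ query time with $O(n\log\log n)$ space. Wang~\cite{Wang20} achieved $O(n)$ space and $O(\log n)$ query time together, and to our knowledge this is the best result so far. In all these solutions a search on the returned hull costs $O(\log n)$ time. Wagener's bridge trees~\cite{Wagener} also give logarithmic time for decomposable searches on the hull; see the discussion in~\cite{Wang20}.

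Two questions remain. The first is whether sorting is necessary. The hull of a simple path can be computed in linear time~\cite{Melkman}, and Wang's preprocessing is linear except that it needs the vertices in $x$-order. That order has an essential role. The hulls of two subpaths may overlap, and finding the common tangents of two overlapping polygons stored in unrelated arrays takes $\Theta(\log^2 n)$ time~\cite{GHS}. Compact interval trees avoid this bound by referring all hulls to one sorted list.

The second question is whether the query time can depend on $h$ instead of $n$. Bounds of $O(\log h)$ are known for maintaining the hull of a monotone path under window-sliding updates~\cite{Wang23} or stack updates~\cite{BBW}. We know of no such bound for subpath hull queries.

The ideal answer to both questions would be $O(n)$ preprocessing time and $O(\log h)$ query time. We show that this is impossible, and we determine how close one can get. Table~\ref{tab:results} lists the bounds.

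\paragraph{The data structure.}
For any integer $K\geq 2$, we build a data structure of $O(n)$ space in $O(n+n\log\log n/K)$ time whose query time is $O(\log h+\log K)$ (Theorem~\ref{theo:upper}). The returned hull behaves like an array. Hence a search on it takes $O(\log h)$ time, and listing its vertices takes $O(h)$ time.

\paragraph{The lower bound.}
If all queries with $h\leq 5$ are answered with at most $t$ comparisons, then the preprocessing time $T$ satisfies $T+n=\Omega(n\log\log n/3^t)$ (Theorem~\ref{theo:lower}). This holds for $x$-monotone paths, so sorted input does not help. Also, a search with $h$ possible outcomes needs $\Omega(\log h)$ comparisons. Therefore, with linear preprocessing time, the optimal cost of a query followed by one search on the hull is $\Theta(\log h+\log\log\log n)$.

\begin{table}[t]
\centering
\small
\begin{tabular}{lllll}
\toprule
Preprocessing time & Space & Query time & Search on the hull & Source\\
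\midrule
$n\log n$ & $n$ & $\log n\log\log n$ & $\log n$ & \cite{GHS}\\
$n\log n$ & $n\log\log n$ & $\log n$ & $\log n$ & \cite{GHS}\\
$n\log n$ ($n$ if sorted) & $n$ & $\log n$ & $\log n$ & \cite{Wang20}\\
\midrule
$n$ & $n$ & $\log h+\log\log\log n$ & $\log h$ & Theorem~\ref{theo:upper}\\
$n\log\log n$ & $n$ & $\log h$ & $\log h$ & Theorem~\ref{theo:upper}\\
$n+n\log\log n/2^t$ & $n$ & $\log h+t$ & $\log h$ & Theorem~\ref{theo:upper}\\
\bottomrule
\end{tabular}
\caption{Upper bounds for subpath hull queries, up to constant factors.}
\label{tab:results}
\end{table}

\paragraph{Our approach.}
From~\cite{GHS,Wang20} we take the idea of cutting $\pi$ into blocks of polylogarithmic size and precomputing hulls of prefixes and suffixes. From Chan~\cite{Chan} we take the idea of guessing $h$ by repeated squaring. We add three ingredients. The first is a logarithmic-time algorithm for the common tangents of overlapping hulls, which uses the trapezoidation of $\pi$ in place of the sorted order. The second is a linear-time scan that tells which vertex of a subpath stays longest on the hull as the subpath grows. The third is a partition of the block hulls into arcs such that, in at least one direction along $\pi$, all edges of an arc are destroyed by the same block. Locating the destroying vertex then costs $O(\log\log n)$ time per edge, and we do it for every $K$-th edge.

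Wang~\cite{Wang20} also applied subpath hull queries to ray-shooting among segments. Those bounds have since been improved by other methods~\cite{CZ,Wang25}, and we do not consider them here.

\paragraph{Outline.}
Section~\ref{sec:pre} collects notation and tools. Section~\ref{sec:merge} shows how to merge hulls without sorting. The data structure is given in Section~\ref{sec:query} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:con} concludes.

\section{Preliminaries}
\label{sec:pre}

The vertices of $\pi$, in order, are $p_1,\ldots,p_n$. We assume that no three are collinear and that their $x$-coordinates are distinct. We use the real RAM with the operations $+,-,\times,/$ and sign tests on reals, and with the usual arithmetic and bitwise operations on integers of $O(\log n)$ bits. Reals influence integers only through sign tests; in particular, there is no floor function.

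We write $[i,j]$ for the subpath from $p_i$ to $p_j$, and $\pi(a,a')$ for the part of $\pi$ between two of its points $a$ and $a'$. The convex hull of a subpath $X$ is $H(X)$, and $H(i,j)=H([i,j])$. The {\em first} and {\em last} vertices of a hull are its vertices of smallest and largest index. If $X\subseteq Y$, then a vertex of $H(Y)$ that lies in $X$ is a vertex of $H(X)$, and an edge of $H(Y)$ with both ends in $X$ is an edge of $H(X)$. Hulls with one or two vertices need only trivial changes, which we omit.

An {\em arc} of a convex polygon is a sequence of consecutive vertices, with the edges between them. A polygon is {\em indexed} if we know its size and can get the vertex at any position of its clockwise order in $O(1)$ time. On an indexed polygon, or on an arc of it, extreme vertices, containment of a point, and tangents from a point are found by binary search~\cite{CD}.

The following fact is well known~\cite{CG,GHS}.

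\begin{observation}\label{obs:bitonic}
For every $m$, the vertices of $H(i,j)$ with index at most $m$ are consecutive on $H(i,j)$. Hence the indices increase along both boundary paths from the first vertex to the last vertex.
\end{observation}
\begin{proof}
Otherwise four hull vertices alternate between $[i,m]$ and $[m+1,j]$. These two subpaths lie in $H(i,j)$, so they would intersect.
\end{proof}

In particular, binary search also finds the vertices of smallest and largest index on an arc, and the position of a given vertex.

\paragraph{Known tools.}
We call a size {\em small} if it is $\log^{O(1)}n$. The following results are all deterministic.
\begin{enumerate}
\item The hulls $H(1,j)$, $j=1,\ldots,n$, can be maintained in a deque in $O(n)$ total time~\cite{Melkman}.
\item The outer common tangents of two indexed polygons that are separated by a given vertical line can be found in time logarithmic in their size~\cite{OvL}.
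\item The trapezoidation of $\pi$, which gives the edges directly above and below every vertex, can be computed in $O(n)$ time~\cite{Chazelle}; see~\cite{DI} for a simpler algorithm.
\item After linear preprocessing of a forest, the ancestor of a node at a given depth can be found in $O(1)$ time~\cite{BF}.
\item After linear preprocessing of a small sorted list of integers, any integer can be located in the list in $O(1)$ time~\cite{FW,PT}. We call such a list a {\em small table}.
\end{enumerate}

The next lemma is a form of the standard heavy-path method for weighted ancestors (see, e.g.,~\cite{KL}). A node counts as its own ancestor.

\begin{lemma}\label{lem:ancestor}
Consider a forest whose nodes have distinct integer keys from a small range. After linear preprocessing, we can find in $O(1)$ time the nearest ancestor of a given node whose key is at least (or at most) a given threshold.
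\end{lemma}
\begin{proof}
We treat ``at least''. Replace the parent of each node by its nearest ancestor of larger key; this changes no answer. The new parents are found by uniting the nodes with their parents in increasing order of key, which takes linear time by union-find on a static tree~\cite{GT}.

Keys now increase toward the roots. Split the forest into heavy paths and store each as a small table. The path from a node to its root enters $O(\log\log n)$ further heavy paths. Their entry nodes and top keys occupy $O((\log\log n)^2)$ bits, so we pack them into $O(1)$ words, obtained in $O(1)$ time from those of the parent. One word-parallel comparison~\cite{FW} finds the first heavy path whose top key reaches the threshold. The table of that path and its entry node give the answer.
\end{proof}

\paragraph{Blocks and pieces.}
Let $b$ be the smallest power of two with $b\geq\log^3 n$. We cut the vertex sequence into $N=\lceil n/b\rceil$ {\em blocks} of $b$ vertices; the last block may be shorter. A {\em piece} is a nonempty prefix or suffix of a block, viewed as a subpath.

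\begin{lemma}\label{lem:piece}
After $O(n)$ time preprocessing, the following hold.
\begin{enumerate}
\item For every piece $X$, the hull $H(X)$ is indexed, and the position of a given vertex on it can be found in $O(1)$ time.
\item Given a piece $X$, one of the two boundary paths from the first to the last vertex of $H(X)$, and an edge $g$ of $\pi$, we can find in $O(1)$ time the edge $aa'$ of that boundary path with $g\subseteq\pi(a,a')$, if there is one.
\item Given a block and a halfplane bounded by a line through two vertices outside the block, we can find the vertices of the block of smallest and largest index in the halfplane in $O(\log b)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the prefixes of the block $[1,b]$. Run Melkman's algorithm. If $p_j$ is a vertex of $H(1,j)$, make its clockwise neighbor there its parent in one tree, and its counterclockwise neighbor its parent in a second tree. Also record the first and last vertices of each $H(1,j)$. This takes $O(1)$ time per step, because when the first vertex is removed, the new first vertex is adjacent to $p_j$ by Observation~\ref{obs:bitonic}.

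An edge $p_kp_{k'}$ of $H(1,j)$ with $k'<k$ is an edge of $H(1,k)$. So the two boundary paths from the last to the first vertex of $H(1,j)$ are upward paths in the two trees. Depths and level ancestors now give (1), and Lemma~\ref{lem:ancestor} gives (2).

For (3), consider the halfplane $y>\xi x+\eta$ and let $E_j(\xi)=\max_{k\leq j}(y(p_k)-\xi x(p_k))$. We want the least $j$ with $E_j(\xi)>\eta$. The graph of $E_j$ adds at most one segment or ray to the graphs of $E_1,\ldots,E_{j-1}$. Its ends correspond to the upper edges of $H(1,j)$ at $p_j$, so we get them from Melkman's algorithm. The graphs thus form a monotone subdivision that is built in $O(b)$ time. We locate $(\xi,\eta)$ in it in $O(\log b)$ time, after $O(b)$ time preprocessing~\cite{EGS}. The other cases are symmetric.
\end{proof}

\section{Merging Hulls without Sorting}
\label{sec:merge}

In this section we compute the hull of a constant number of arcs of hulls of pieces, in time logarithmic in the length of the arcs. The main step is to find a vertical line between the two ends of an unknown common tangent.

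\paragraph{Chains and their regions.}
An {\em upper chain} of a piece $X$ is an arc of the upper hull of $X$ that contains neither the first nor the last vertex of $H(X)$. Lower chains are defined and handled symmetrically. The indices are monotone along a chain, by Observation~\ref{obs:bitonic}.

Let $\ray(a)$ be the vertical ray going up from a point $a$. Let $a$ and $a'$ be vertices of an upper chain $\alpha$ of $X$ with $x(a)<x(a')$. The curve $\ray(a)\cup\pi(a,a')\cup\ray(a')$ is simple and splits the plane into two open regions. Let $R(a,a')$ be the one that contains the sufficiently high points between the two rays. It has the following properties.
\begin{itemize}
\item[(R1)] If $\ray(z)$ misses the curve, then $z\in R(a,a')$ if and only if $x(a)<x(z)<x(a')$.
\item[(R2)] When $\pi(a,a')$ is traversed from $a$ to $a'$, the region lies on the left.
\item[(R3)] The ray of a vertex $a''$ of $\alpha$ between $a$ and $a'$ cuts $R(a,a')$ into $R(a,a'')$ and $R(a'',a')$.
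\item[(R4)] $X$ is disjoint from $R(a,a')$.
\end{itemize}
Only (R4) needs a comment. The region lies in the union of $H(X)$ and the points vertically above the arc from $a$ to $a'$. A hull vertex outside this arc is not interior to that union, and so it is not in the region. Each of the two components of $X\setminus\pi(a,a')$ avoids the curve and contains such a vertex, namely the first or the last vertex of $H(X)$.

We say that a vertex $z\notin X$ is {\em tucked under} $\alpha$ if $\alpha$ has an edge $aa'$ with $z\in R(a,a')$ and $x(z)<x(a)<x(a')$. Informally, $z$ lies in a cave of $X$ that opens to the right of $z$.

\begin{lemma}\label{lem:tucked}
After $O(n)$ time preprocessing, given an upper chain $\alpha$ of a piece $X$ and a vertex $z\notin X$, we can decide in $O(1)$ time whether $z$ is tucked under $\alpha$.
\end{lemma}
\begin{proof}
The {\em walk} of $z$ goes up from $z$ to the first edge of $\pi$, follows that edge to its left endpoint, goes up again, and so on, until it leaves along a vertical ray. Let $g$ be the first edge of $X$ that the walk uses, and let $w$ be the point where it arrives at $g$. Before $w$ (or throughout, if $g$ does not exist), the walk avoids the subpath spanned by $\alpha$. Indeed, this subpath contains no endpoint of $X$, so every edge of $\pi$ that touches it is an edge of $X$.

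We claim that $z$ is tucked under $\alpha$ if and only if $g$ exists, $g\subseteq\pi(a,a')$ for an edge $aa'$ of $\alpha$ with $x(z)<x(a)<x(a')$, and $g$ points leftward when $\pi(a,a')$ is traversed from $a$ to $a'$.

Fix an edge $aa'$ with $x(z)<x(a)<x(a')$. The walk stays to the left of $\ray(a)$, so it ends outside $R(a,a')$, and it does not meet the boundary of $R(a,a')$ before $w$. If $z\in R(a,a')$, then $g$ must therefore exist, and the points just below $w$ are in $R(a,a')$. By (R4), $g\subseteq\pi(a,a')$, and by (R2), $g$ points leftward. Conversely, if $g\subseteq\pi(a,a')$ points leftward, then the points just below $w$ are in $R(a,a')$, and so is $z$. This proves the claim.

By Lemma~\ref{lem:piece}(2), it remains to find $g$. Let the parent of an edge of $\pi$ be the edge directly above its left endpoint. This defines a forest, which we obtain from the trapezoidation. The walk uses the ancestors of the edge directly above $z$, in order. Take an Euler tour of the forest. For each block, store in a small table the times at which the tour enters or leaves an edge of the block. The table gives the nearest ancestor in that block of any node. Finally, apply Lemma~\ref{lem:ancestor} to the forest that the ancestor relation induces on the edges of the block, with their indices as keys. Since $X$ is a prefix or a suffix of its block, this gives $g$ in $O(1)$ time.
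\end{proof}

We also build this structure for the reflections of $\pi$ in one or both coordinate axes.

\begin{lemma}\label{lem:tangent}
Let $\alpha$ and $\beta$ be upper chains of disjoint pieces $X$ and $Y$, with at most $\rho$ vertices each. In $O(\log\rho)$ time we can compute $O(1)$ pairs of vertices with the following property. If $u\in\alpha$, $v\in\beta$, $x(u)<x(v)$, and no point of $X\cup Y$ is above the line $uv$, then $(u,v)$ is one of the pairs.
\end{lemma}
\begin{proof}
It suffices to find $O(1)$ numbers, one of which lies in $[x(u),x(v)]$. For each number $x_0$, we then keep the vertices of $\alpha$ with $x\leq x_0$ and those of $\beta$ with $x\geq x_0$, and compute the upper common tangent of these separated chains.

Let $a^*$ be the rightmost vertex of $\alpha$ and $c^*$ the leftmost vertex of $\beta$. Our first two numbers are $x(a^*)$ and $x(c^*)$. Suppose that both fail, that is,
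\[ x(c^*)<x(u)<x(v)<x(a^*). \]
Note that $\ray(u)$ and $\ray(v)$ meet $X\cup Y$ only at their origins.

\medskip\noindent
{\em Claim 1. Let $c\in\beta$ with $x(c)<x(u)$. Then $c\in R(u,a^*)$ if and only if $a^*\notin R(c,v)$.}

Let $\kappa$ be the number of crossings of $\ray(c)$ with $\pi(u,a^*)$. The ray of $c$ ends outside $R(u,a^*)$ and meets its boundary only in these crossings. So $c\in R(u,a^*)$ if and only if $\kappa$ is odd. The path $\pi(u,a^*)$ starts inside $R(c,v)$ by (R1), and it meets the boundary of $R(c,v)$ only in the same crossings. So $a^*\notin R(c,v)$ if and only if $\kappa$ is odd.

\medskip\noindent
{\em Claim 2. No vertex $c\in\beta$ with $x(c)\geq x(v)$ is tucked under $\alpha$.}

Suppose $c\in R(a,a')$ with $x(c)<x(a)<x(a')$. By (R1), $c\neq v$ and $v\in R(u,a)$. By (R3), $c$ is outside the closure of $R(u,a)$. So the path from $v$ to $c$ meets the boundary of $R(u,a)$, and it can do so only on $\ray(a)$. Let $w$ be the first such point. The simple curve $\ray(v)\cup\pi(v,w)\cup\ray(w)$ lies in the closure of $R(u,a)$. The exterior of $R(u,a)$ is connected, so it lies on one side of this curve, namely the side that does not contain the high points between $\ray(v)$ and $\ray(w)$. But $c$ is on the side that contains those points, because $x(v)<x(c)<x(w)$ and $Y$ has no point directly above $c$. This is a contradiction.

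\medskip
By Claim 1, either $c^*\in R(u,a^*)$ or $a^*\in R(c^*,v)$. Consider the first case. Then $a^*\notin R(c^*,v)$, so by (R3), $a^*\notin R(c,v)$ for every $c\in\beta$ to the left of $u$. By Claim 1, each such $c$ is in $R(u,a^*)$, and by (R3) it is tucked under $\alpha$. Thus the leftmost vertex of $\beta$ is tucked and, by Claim 2, the rightmost one is not. Binary search with Lemma~\ref{lem:tucked} finds a tucked vertex $c$ whose right neighbor $c'$ is not tucked. Then $c$ is to the left of $v$ and $c'$ is to the right of $u$, so $x(c')\in[x(u),x(v)]$.

The second case is the mirror image of the first, with $\alpha$ and $\beta$ exchanged. We run both searches, which gives at most four numbers in total.
\end{proof}

\begin{lemma}\label{lem:union}
Suppose we are given $O(1)$ arcs of hulls of pieces, with $O(\rho)$ vertices each, where any two of the pieces are equal or disjoint. The convex hull $Q$ of the arcs can be computed in $O(\log\rho)$ time, as a cyclic list of $O(1)$ subarcs.
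\end{lemma}
\begin{proof}
Trim the arcs so that they have no common vertices. From each arc split off, as single vertices, those of extreme $x$-coordinate and of extreme index. What remains are upper and lower chains. Call the single vertices and the endpoints of the chains {\em ends}. Let $Z$ consist of the ends, the points of tangency from each end to the hull of each chain that does not contain it, and the vertices found by Lemma~\ref{lem:tangent} for each ordered pair of upper chains, or of lower chains, from different pieces. Then $|Z|=O(1)$.

Every edge $uv$ of $Q$ is an edge of a chain or has both endpoints in $Z$. To see this, suppose that $u$ is an interior vertex of a chain $\alpha$ of $X$ and that $uv$ is not an edge of $\alpha$. Both neighbors of $u$ on $H(X)$ are strictly on the inner side of the line $uv$. So this line supports $H(X)$ at $u$ only, and $v$ belongs to another piece $Y$. If $v$ is an end, then $u$ is a point of tangency from $v$. Otherwise the line also supports $H(Y)$, and Lemma~\ref{lem:tangent} or its version for lower chains applies.

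We now trace $Q$ clockwise from its leftmost vertex, which is an end. At a vertex of $Z$, the next vertex of $Q$ is in $Z$ or is a neighbor on the same chain, so $O(1)$ orientation tests identify it. If it is not in $Z$, then $Q$ follows the chain up to the next vertex of $Z$. The tracing thus has $O(1)$ steps.
\end{proof}

\section{Subpath Convex Hull Queries}
\label{sec:query}

Fix an integer $K\geq 2$. Until Section~\ref{sec:wrap} we consider only queries $(i,j)$ whose endpoints are in different blocks. The hulls that make up $H(i,j)$ can be much larger than $H(i,j)$, so we cannot afford to search them. Instead, we find $O(1)$ positions on them near which the answer lies, and apply Lemma~\ref{lem:union} to short arcs around these positions.

\subsection{Survivors and pivots}

A {\em right survivor} of a subpath $[i,m]$ is a vertex $z$ of it such that, for every $j\geq m$, if $H(i,j)$ has any vertex in $[i,m]$, then $z$ is a vertex of $H(i,j)$. In particular, $z$ is a vertex of $H(i,m)$. A {\em left survivor} is defined in the same way for extensions toward $p_1$.

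\begin{lemma}\label{lem:survivor}
In $O(n)$ time we can give some of the indices $i$ a pointer $\nxt(i)>i$ so that the following holds for all $i\leq m$. If $q$ is the last index not exceeding $m$ in the sequence $i,\nxt(i),\nxt(\nxt(i)),\ldots$, then $p_q$ is a right survivor of $[i,m]$.
\end{lemma}
\begin{proof}
Parametrize $\pi$ as $p_\tau$, $\tau\in[1,n]$, linearly on each edge, and extend the notation $H(i,\tau)$ to real $\tau$. Let $F(i)$ be the smallest $\tau$ for which $p_i$ is not a vertex of $H(i,\tau)$, or equivalently $p_i\in H(i+1,\tau)$. If there is none, let $F(i)=\infty$ and leave $\nxt(i)$ undefined.

Suppose $\tau=F(i)<\infty$. By continuity, $p_i$ lies in the relative interior of an edge of $H(i,\tau)$. As no three vertices are collinear, $\tau$ is not an integer and this edge joins $p_\tau$ to a vertex $p_q$. Moreover, $p_q$ is the first vertex of $H(i,\tau)$. Indeed, if there were a hull vertex $p_s$ with $s<q$, then the disjoint paths $\pi(p_i,p_s)$ and $\pi(p_q,p_\tau)$ would have alternating endpoints on the hull boundary. We set $\nxt(i)=q$. Then $F(q)>F(i)$, and $H(i,\tau')=H(q,\tau')$ for all $\tau'\geq F(i)$.

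Let $q_0=i,q_1,q_2,\ldots$ be the sequence of $i$, and put $F(q_{-1})=i$. By induction, $p_{q_k}$ is the first vertex of $H(i,\tau)$ whenever $F(q_{k-1})\leq\tau<F(q_k)$. Let $q_k$ be the last index not exceeding $m$, and suppose that $j\geq m$ and $H(i,j)$ has a vertex in $[i,m]$. Then $j<F(q_k)$. So $p_{q_k}$ is a vertex of $H(i,\max\{j,F(q_{k-1})\})$, and hence of $H(i,j)$.

It remains to compute the pointers, which we do without computing $F$. We have $F(i)=\infty$ exactly when $p_i$ is a vertex of $H(i,n)$, and a backward run of Melkman's algorithm finds these indices. We treat the other indices in decreasing order. Since $H(i,F(i))=H(i+1,F(i))$, the index $\nxt(i)$ is the first $q$ in the sequence of $i+1$ with $F(q)>F(i)$. We scan that sequence. An index that we pass over appears in no later sequence, so there are $O(n)$ comparisons in total.

A comparison takes $O(1)$ time. This is clear if $F(q)=\infty$. Otherwise let $\tau=F(q)$ and $q'=\nxt(q)$. The hull $H(i+1,\tau)=H(q,\tau)$ has the edge $p_{q'}p_\tau$, which contains $p_q$. So the line $\ell$ through $p_q$ and $p_{q'}$ supports this hull, and its inner side is the side of $p_{q'+1}$. If $p_i$ is on the outer side, then $F(i)>\tau$. Suppose $p_i$ is on the inner side. The path $\pi(p_{q'},p_\tau)$ and the segment $p_{q'}p_\tau$ bound a simple polygon inside the hull. The path from $p_q$ back to $p_i$ starts into the interior of this polygon, and afterwards meets neither $\ell$ nor $\pi(p_{q'},p_\tau)$. So $p_i$ is interior to $H(i+1,\tau)$, and $F(i)<\tau$.
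\end{proof}

The same holds for left survivors. One scan of each block now gives a right survivor of each of its suffixes and a left survivor of each of its prefixes. For any other subpath, a survivor is found in $O(\log n)$ time by binary search with level ancestors in the forest of pointers.

Let $X=[a,c]$ be a subpath and $e$ an edge of $H(X)$. A point is {\em beyond} $e$ if it is strictly on the outer side of the line of $e$. Let $l(e)$ be the largest index $k<a$ with $p_k$ beyond $e$, or $0$ if there is none. Let $r(e)$ be the smallest index $k>c$ with $p_k$ beyond $e$, or $n+1$ if there is none. These values depend only on $e$, directed clockwise, and not on $X$. For $[i,j]\supseteq X$,
\[ e \text{ is an edge of } H(i,j)\quad\Longleftrightarrow\quad l(e)<i \text{ and } r(e)>j. \]
The {\em pivots} of $X$ are the first and last vertices of $H(X)$ and the two survivors computed above. They cut the boundary of $H(X)$ into at most four arcs, called {\em sections}.

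\begin{lemma}\label{lem:section}
\begin{enumerate}
\item Both $l$ and $r$ are weakly monotone along each section.
\item Let $[i,j]\supseteq X$, and let $z\in X$ be a vertex of $H(i,j)$ that is not a pivot of $X$. Among the two edges of $H(X)$ at $z$, at least one has $l<i$, and at least one has $r>j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue for $l$. Fix $i\leq a$, and call an edge of $H(X)$ alive if $l<i$ and dead otherwise. By Observation~\ref{obs:bitonic}, the vertices of $H(i,c)$ in $X$ form an arc $S$ of $H(X)$, and the edges of this arc are the alive ones. If $S$ is not empty, it contains the left survivor. In (2) we have $z\in S$. If both edges at $z$ were dead, then $S=\{z\}$ and $z$ would be a pivot.

If some edge is dead, then so is an edge at the first vertex $s$ of $H(X)$. Otherwise $s$ would be a local minimum of the indices on $H(i,c)$ other than the first vertex of $H(i,c)$, contrary to Observation~\ref{obs:bitonic}. Now a pattern dead, alive, dead within a section would put the left survivor in the interior of the section. A pattern alive, dead, alive would put $s$ there. So for every $i$ the alive edges form a prefix or a suffix of the section, which gives (1).
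\end{proof}

\subsection{The preprocessing}

Build a balanced binary tree whose leaves are the blocks, with constant-time lowest common ancestor queries. We identify a node with the subpath formed by its blocks. A {\em canonical subpath} is a prefix or a suffix of a node that consists of whole blocks. There are $O(N\log n)$ canonical subpaths, and by the choice of $b$ we may spend $O(\log^2 n)$ time on each. An edge of the hull of a canonical subpath is either an edge of a block hull or joins two different blocks. In the second case we call it a {\em link}.

\begin{lemma}\label{lem:canonical}
There are $O(N\log n)$ links. In $O(n)$ time we can index the hulls of all canonical subpaths and find the positions of their pivots.
\end{lemma}
\begin{proof}
Let $X$ be followed immediately by $Y$, and suppose that their hulls are indexed. Their pivots are located in $O(\log n)$ time. An edge of $H(X)$ is an edge of $H(X\cup Y)$ if and only if $Y$ has no vertex beyond it, which one extreme-vertex search decides. By Lemma~\ref{lem:section}(1), binary search in each section finds all such edges in $O(\log^2 n)$ time. If there are none, then $X$ can contribute only its right survivor, and it does so if and only if that vertex is outside $H(Y)$. We treat $Y$ likewise. So in $O(\log^2 n)$ time we express $H(X\cup Y)$ by an arc of $H(X)$, an arc of $H(Y)$, and at most two new edges.

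We first handle the nodes, bottom-up. The hull of a node with $k$ blocks is stored as a list of $O(k)$ items, each a link or an arc of a block hull with at least one edge. It has at most $kb$ edges. For every group of $b$ consecutive positions, a small table records where the items that meet the group begin. This indexes the hull in $O(k)$ time.

Every other canonical subpath consists of $O(\log n)$ maximal nodes. It is the union of one of them and a canonical subpath with one node fewer. One merge thus gives its hull as a list of $O(\log n)$ items, each a link or an arc of the hull of a node, and one small table indexes this list. In all there are $O(N\log n)$ merges, each creating at most two links. The time is $O(N\log^3 n)=O(n)$.
\end{proof}

From a position on one of these hulls we also reach, in $O(1)$ time, any data stored with the link or the block hull edge at that position.

\paragraph{Marked edges and gaps.}
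We {\em mark} all links. We also mark each edge of a block hull that is incident to an endpoint of a link or to a pivot of a canonical subpath. There are $O(N\log n)$ marked edges, and every section of a canonical subpath begins and ends with a marked edge.

We compute $l(e)$ and $r(e)$ for every marked edge $e$. For $r(e)$, cover the blocks after $e$ by $O(\log n)$ nodes. Using extreme-vertex searches, find the first of these nodes with a vertex beyond $e$, and descend to the first such block. Then apply Lemma~\ref{lem:piece}(3). This takes $O(\log^2 n)$ time per edge and $O(n)$ time in total.

A {\em gap} is a maximal arc of unmarked edges on a block hull. Together with the marked edge at each of its two ends, it forms a {\em closed gap}. Each unmarked edge points to its gap, and each gap stores its two bounding edges. Blocks are canonical, so a closed gap lies in one section of its block, and $l$ and $r$ are monotone on it.

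We cannot afford logarithmic time for each unmarked edge. The next lemma lets us avoid it. Say that $l$ (or $r$) is {\em narrow} on a gap if its values on the gap all lie in one block, where $0$ and $n+1$ count as blocks of their own.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item If the hull of a canonical subpath contains an edge of a gap, then it contains the whole closed gap.
\item On every gap, $l$ or $r$ is narrow.
\end{enumerate}
\end{lemma}
\begin{proof}
An endpoint of an unmarked edge is not an endpoint of a link. So at such a vertex the hull continues along the block hull, which proves (1).

For (2), let $G$ be a gap of a block $B$. We may assume that $l$ is not always $0$ on $G$ and that $r$ is not always $n+1$. Let $I$ be the block with the largest value of $l$ on $G$, and $J$ the block with the smallest value of $r$. Then $B$ lies strictly between $I$ and $J$. So $B$ belongs to one of the two children of the lowest common ancestor of $I$ and $J$, say to the child $D$ that contains $I$; the other case is symmetric. Let $M$ be the suffix of $D$ that begins with $I$. All values of $r$ on $G$ come after $M$. Hence an edge of $G$ is missing from $H(M)$ if and only if its value of $l$ lies in $I$. One edge of $G$ is missing, by the choice of $I$. Since $M$ is canonical, all are missing by (1), and so $l$ is narrow.
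\end{proof}

\paragraph{Samples.}
For each gap we evaluate $l$ and $r$ on its first and last edges, in $O(\log^2 n)$ time. By monotonicity, this identifies a narrow function and its block. We evaluate that function on every $K$-th edge of the gap, using Lemma~\ref{lem:piece}(3). These edges and the two bounding marked edges are the {\em samples} of the gap, and we keep their values in a small table. There are $O(N\log n)$ gaps with at most $n$ edges in all, so this takes $O(n+(n/K)\log b)$ time. It is the only step that may take more than linear time.

\paragraph{Threshold tables.}
Let $M$ be a canonical proper suffix of a node $D$, and let $I$ be the block just before $M$. Orient each section of $H(M)$ so that $l$ is nonincreasing. We want to find in $O(1)$ time, for any $i\in I$, the first marked edge of the section with $l<i$.

To this end we scan the marked edges of the section from its start, jumping over gaps, up to and including the first one whose value of $l$ is not in $I$. For each value seen we keep the first marked edge that has it. This is a small table with at most $b+1$ entries. For a fixed $D$, a marked edge has its value of $l$ in only one block $I$, and each edge lies in $O(\log n)$ nodes $D$. So all scans take $O(N\log^2 n)$ time. We build the symmetric tables for prefixes and $r$.

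\subsection{The query algorithm}

Let $p_i$ and $p_j$ be in different blocks $I$ and $J$. The {\em query pieces} are the suffix of $I$ starting at $p_i$, the prefix of $J$ ending at $p_j$, and the blocks in between. Call a vertex or an edge {\em visible} if it is a vertex or an edge of $H(i,j)$. A {\em run} is a maximal sequence of consecutive vertices of $H(i,j)$ from one query piece. It is an arc of the hull of that piece. The {\em distance} between two vertices of the hull of a query piece is the number of edges between them along that hull.

\begin{lemma}\label{lem:anchor}
In $O(\log h)$ time we can find $O(1)$ vertices on hulls of query pieces, called {\em anchors}, and $O(1)$ edge-disjoint arcs of $H(i,j)$, called {\em certified arcs}, with the following properties. Each certified arc is given as an arc of the hull of a canonical subpath, and its endpoints are anchors. Every visible vertex lies on a certified arc or belongs to a run that has a vertex within distance $K$ of an anchor.
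\end{lemma}
\begin{proof}
The visible vertices of the suffix of $I$ form at most one run, by Observation~\ref{obs:bitonic}, and this run contains the right survivor of the suffix. We make that survivor an anchor. Likewise, the left survivor of the prefix of $J$ is an anchor.

The blocks in between form a suffix $M$ of the left child of the lowest common ancestor of $I$ and $J$, and a prefix of its right child. Either may be empty. We discuss $M$; the prefix is symmetric. The pivots of $M$ become anchors. It remains to handle the interior vertices of each section $S$ of $H(M)$.

Orient $S$ so that $l$ is nonincreasing. Call an edge {\em $l$-dead} if $l\geq i$ and {\em $r$-dead} if $r\leq j$. An edge is visible if and only if it is neither. By Lemma~\ref{lem:section}, the $l$-dead edges form a prefix of $S$, the $r$-dead edges form a prefix or a suffix, and
\begin{quote}
$(*)$ the two edges at a visible interior vertex are not both $l$-dead and not both $r$-dead.
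\end{quote}
The threshold table gives the first marked edge $f$ that is not $l$-dead. If there is none, then all edges are $l$-dead, and by $(*)$ no interior vertex is visible. Otherwise let $g$ be the last edge of $S$. It is marked and not $l$-dead.

\begin{description}
\item[Case 1: $f$ or $g$ is visible.]
The visible edges of $S$ form a nonempty arc $V$. Let $V'$ be the part of $V$ from its first to its last marked edge. An edge belongs to $V'$ if and only if it is marked and visible, or it lies in a gap whose two bounding edges are visible. This can be tested in $O(1)$ time. The arc $V'$ begins with $f$ or ends with $g$, and it has at most $h$ edges. So exponential search finds it in $O(\log h)$ time. We certify $V'$ and make its endpoints anchors.

The edges before $V$ are all $l$-dead or all $r$-dead, and the edges after $V$ are all $r$-dead. By $(*)$, every visible interior vertex lies on $V$. If it is not on $V'$, then it is joined to an endpoint of $V'$ by visible unmarked edges, and so its run contains an anchor.

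\item[Case 2: $f$ and $g$ are $r$-dead.]
We make the initial vertex of $f$ an anchor. Suppose that $f$ is preceded on $S$ by a gap. Using the table of the gap, we look for two consecutive samples of which one is dead and the other is not, with respect to the narrow function. If they exist, we make a vertex between them an anchor.

Let $z$ be a visible interior vertex, with edge $e$ before it and edge $e'$ after it. By $(*)$, not all edges are $r$-dead, so the $r$-dead edges form a suffix of $S$. By $(*)$ again, $e$ is not $r$-dead and $e'$ is not $l$-dead. Hence $e$ comes before $f$. Let $f^-$ be the last marked edge before $f$. It is $l$-dead, so it comes before $e'$. Thus $z$ lies between $f^-$ and $f$.

If these two edges are adjacent, then $z$ is an anchor. Otherwise they bound a gap. Along the closed gap, the $l$-dead edges end at a vertex $z_l$ at or before $z$, and the $r$-dead edges begin at a vertex $z_r$ at or after $z$. All edges between $z_l$ and $z_r$ are visible, so both vertices are in the run of $z$. One of them, according to which function is narrow, is within distance $K$ of the anchor taken from the samples.
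\end{description}
This treats all sections and proves the lemma.
\end{proof}

We finish the query by guessing $h$. For $\rho=2K,(2K)^2,(2K)^4,\ldots$, we do the following. The {\em window} of an anchor is the arc of all vertices within distance $\rho$ of it. We compute the hull $Q$ of all windows by Lemma~\ref{lem:union}. The endpoints of a certified arc are vertices of $Q$, and we replace the corresponding part of the boundary of $Q$ by the arc. As the certified arcs lie on the boundary of $H(i,j)\supseteq Q$, the result is the convex hull $P_\rho$ of the windows and the certified arcs. It is a list of $O(1)$ arcs of indexed hulls, so it is indexed. If $P_\rho$ has at most $\rho-K$ vertices, we return it.

\begin{lemma}\label{lem:query}
The algorithm returns $H(i,j)$ in $O(\log h+\log K)$ time.
\end{lemma}
\begin{proof}
Suppose $P_\rho\neq H(i,j)$. Then some visible vertex is in no window and on no certified arc. By Lemma~\ref{lem:anchor}, its run contains a vertex within distance $K$ of an anchor, as well as a vertex at distance more than $\rho$ from that anchor. So the window contains at least $\rho-K+1$ visible vertices. They are vertices of both $P_\rho$ and $H(i,j)$. Therefore a wrong polygon is never returned, and the algorithm stops as soon as $\rho\geq h+K$. A round takes $O(\log\rho)$ time, and $\log\rho$ doubles from round to round. The total is $O(\log(h+K))$.
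\end{proof}

\subsection{Queries inside a block}
\label{sec:wrap}

We apply the construction recursively to each block, as a path of its own. Let $n_0=n$, and let $n_{d+1}$ be the smallest power of two that is at least $\log^3 n_d$. Level $d$ treats paths of at most $n_d$ vertices with block size $n_{d+1}$. We stop when the block size is at most $\max\{c_0,\log K\}$, for a sufficiently large constant $c_0$.

A query is answered at the first level that puts its endpoints in different blocks. The block sizes are powers of two, so this level is determined by the highest bit in which $i-1$ and $j-1$ differ, and we find it in $O(1)$ time. If there is no such level, then the subpath has $O(\log K)$ vertices and we compute its hull directly.

\paragraph{Preprocessing time.}
Level $d$ costs $O(n+(n/K)\log n_{d+1})$ time, and $\sum_d\log n_{d+1}=O(\log\log n)$. If $K\geq\sqrt{\log\log n}$, there are $O(1)$ levels. Otherwise there are $O(\log^* n)=O(\log\log n/K)$ levels. So the total time is $O(n+n\log\log n/K)$.

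\paragraph{Space.}
Levels $0$ and $1$ use $O(n)$ space each. For the deeper levels we use the standard device of sharing identical small structures. The point location structures of Lemma~\ref{lem:piece}(3) are not used by queries, and we discard them. What remains consists of integers only, and we store indices relative to the start of the path concerned.

Consider a path of level $2$. Its structure, including all deeper levels, is built in $O(n_2^2)$ steps. It is determined by the length of the path and the outcomes of the sign tests in these steps. As $n_2=O((\log\log n)^3)$, there are only $n^{o(1)}$ possible sequences of outcomes. We build the structures one at a time, look up each sequence in a trie, and keep one copy per sequence. The total space, including working space, is $O(n)$.

\medskip
We have proved the following theorem.

\begin{theorem}\label{theo:upper}
Let $\pi$ be a simple path with $n$ vertices and let $K\geq 2$ be an integer. A data structure of $O(n)$ space can be constructed deterministically in $O(n+n\log\log n/K)$ time so that any subpath hull query takes $O(\log h+\log K)$ worst-case time, where $h$ is the number of vertices of the hull. In particular, we can have
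\begin{enumerate}
\item $O(n)$ preprocessing time and $O(\log h+\log\log\log n)$ query time, or
\item $O(n\log\log n)$ preprocessing time and $O(\log h)$ query time.
\end{enumerate}
The query returns $h$ and a representation from which the hull vertex at any position of the clockwise order is obtained in $O(1)$ time.
\end{theorem}

Every algorithm for a convex polygon stored in an array applies to this representation. Testing whether a point is in the hull, and finding the tangents from a point, the extreme vertex in a direction, or the intersection with a line, take $O(\log h)$ time each. Given another indexed polygon with $m$ vertices, we can test for intersection, and find the common tangents if the two are disjoint, in $O(\log h+\log m)$ time~\cite{CD,KS}.

\section{The Lower Bound}
\label{sec:lower}

For fixed $n$, an algorithm in our model unfolds into an algebraic computation tree. We use the following result of Ben-Or~\cite{BenOr}: in such a tree with depth $T$ and $C$ real inputs, the sets of inputs that reach the individual leaves have $2^{O(T+C)}$ connected components in total.

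Fix an integer $k$ with $2\leq k\leq\log\log n$, and let $n$ be large. We construct a family of $x$-monotone paths with $\Omega(n/k)$ movable clusters of $k$ vertices each. The preprocessing will have to locate every cluster among $\Omega(\log n)$ positions. Let $D=\lfloor\log(n/4)\rfloor$ and $L=kD$.

\paragraph{Observers.}
Let $S_0=\{0\}$. Given $S_d$, choose $\xi_d>\max S_d$, let $\varphi_d(x)=\xi_d-1/(x-\xi_d)$, and put $S_{d+1}=S_d\cup\varphi_d(S_d)$. On $S_d$, the map $\varphi_d$ is increasing and its values exceed $\xi_d$. The {\em observers} are the $2^D$ points $(x,x^2)$ with $x\in S_D$. Build a complete binary tree on them in $x$-order. For an internal node $v$, join the $a$-th observer of its left child to the $a$-th observer of its right child, for each $a$. These segments are the {\em chords} of $v$.

\begin{lemma}\label{lem:chords}
The chords of a node $v$ pass through a common point $o_v$ whose $x$-coordinate is strictly between the two children of $v$. If $w\neq v$ and $o_w$ is in the $x$-range of a chord of $v$, then $o_w$ is strictly below that chord.
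\end{lemma}
\begin{proof}
The $x$-coordinates of the observers of $v$ are the image of some $S_{d+1}$ under a real M\"obius map $\psi$ that preserves their order. So the chords pair them by $\psi\varphi_d\psi^{-1}$. Like $\varphi_d$, this is an involution without fixed points in $\mathbb{R}\cup\{\infty\}$. It therefore has the form $x\mapsto\xi-\delta/(x-\xi)$ with $\delta>0$. The ends $x,x'$ of a chord satisfy $(x-\xi)(x'-\xi)=-\delta$, so $\xi$ lies strictly between them. The height of the chord at $\xi$ is $(x+x')\xi-xx'=\xi^2+\delta$. We take $o_v=(\xi,\xi^2+\delta)$.

For the second statement, $w$ must be a proper descendant of $v$. Say it is in the left subtree; the other case is symmetric. Consider the chord of $w$ that starts at the last observer of the left child of $w$. Both of its ends are in the $x$-range of the given chord of $v$. By convexity, its left end is on or below that chord and its right end is strictly below. Hence $o_w$ is strictly below.
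\end{proof}

\paragraph{Spikes.}
Just to the left and just to the right of each observer, closer in $x$ than any $o_v$, we add a vertex on the parabola $y=-1-x^2$. We call these vertices {\em spikes}, and choose them so that the observers and spikes are in general position.

\paragraph{Clusters.}
The {\em target} of a chord of slope $\sigma$ is the number $-\sigma/2$. The chords of a node have distinct targets. We split the sorted targets of each node into groups of $L$ consecutive ones and ignore the remainder. Let $C$ be the number of groups. Each level of the tree has $2^{D-1}$ chords, and on at least half of the levels every node has at least $L$ chords. Hence
\[ 2^D/(8k)\leq C\leq 2^{D}/(2k). \]
Fix $0<\eta<1$ so that $(k+1)\eta$ is less than half the difference of any two targets of the same node. Each group $\gamma$ has a variable $z_\gamma$, which ranges over the open interval between its smallest and largest targets. If $\gamma$ belongs to the node $v$, its {\em cluster} consists of the $k$ vertices
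\[ o_v+\varepsilon\cdot(z,\,1-z^2),\qquad z=z_\gamma+\eta,\ z_\gamma+2\eta,\ \ldots,\ z_\gamma+k\eta. \]
We call $z$ the {\em parameter} of the vertex. Here $\varepsilon>0$ is sufficiently small and does not depend on the variables.

The path visits all these vertices in $x$-order, which is the same for all values of the variables. There are $3\cdot 2^D+kC\leq n$ of them, and we append fixed vertices in general position on the right to reach $n$.

\begin{lemma}\label{lem:five}
Let $p_ip_j$ be a chord of $v$ with target $\theta$. If a cluster vertex $c$ of $v$ has parameter within $\eta/4$ of $\theta$, then $H(i,j)$ has at most five vertices, and $c$ is the only cluster vertex among them.
\end{lemma}
\begin{proof}
The vertices $p_{i+1}$ and $p_{j-1}$ are spikes, and all vertices between them lie above the segment $p_{i+1}p_{j-1}$. So it suffices to show that the upper hull is $p_i,c,p_j$.

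The spikes and the other observers of the subpath are below the chord. By Lemma~\ref{lem:chords}, so are the cluster vertices of other nodes when $\varepsilon$ is small. A cluster vertex of $v$ with parameter $z$ is at height $\varepsilon(1+\theta^2-(z-\theta)^2)$ above the chord, and this is positive for $c$. Let $z$ be the parameter of $c$ and $z'$ that of another cluster vertex of $v$; then $|z'-z|\geq\eta$. The slope of the segment joining the two, minus the slope of the chord, is $2\theta-z-z'$. This is at most $-\eta/2$ if $z'>z$ and at least $\eta/2$ if $z'<z$. The slopes of $p_ic$ and $cp_j$ tend to that of the chord as $\varepsilon\to 0$. So for small $\varepsilon$ the other vertex is below the path $p_i,c,p_j$.
\end{proof}

No three vertices are collinear for all values of the variables. Indeed, three vertices of one cluster lie on a parabola. When one variable changes, a single vertex of its cluster moves along a parabola, and the line through two of them moves through the tangents of a parabola. So the path is in general position for almost all values.

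\begin{theorem}\label{theo:lower}
Consider a deterministic data structure for $x$-monotone paths with $n$ vertices in general position, with preprocessing time $T$ and any amount of space. Suppose that every query with $h\leq 5$ reports the indices of the hull vertices using at most $t$ sign tests. Then $T+n=\Omega(n\log\log n/3^t)$. In particular, $t=O(1)$ implies $T=\Omega(n\log\log n)$, and $T=O(n)$ implies $t=\Omega(\log\log\log n)$.
\end{theorem}
\begin{proof}
Let $k=3^t+1$. We may assume $k\leq\log\log n$, since otherwise the bound is trivial. Consider the algorithm that takes the vector $(z_\gamma)$, checks that each variable is in its range, computes the path above, and runs the preprocessing. It is an algebraic computation tree of depth $T+O(n)$ with $C$ inputs.

Call a vector in the allowed range {\em generic} if its path is in general position and every tested function that vanishes at it vanishes identically. Generic vectors are dense in this range, and the set of inputs of a leaf reached by a generic vector is open. Let $U$ be a connected component of such a set. All inputs in $U$ leave the same integers in memory. So the output of a fixed query is determined by the outcomes of its own sign tests. Hence, over the generic vectors in $U$, a fixed query has at most $3^t<k$ different answers with $h\leq 5$.

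We claim that the projection of $U$ to a variable $z_\gamma$ contains no interval $[\theta-k\eta,\theta-\eta]$, where $\theta$ is a target of $\gamma$. Otherwise, for each $a=1,\ldots,k$, the open set $U$ would contain a generic vector with $|z_\gamma+a\eta-\theta|<\eta/4$. By Lemma~\ref{lem:five}, the query for the chord of $\theta$ would have $k$ different answers with $h\leq 5$.

Now give each variable one of the $L-1$ values halfway between consecutive targets of its group, and perturb the resulting vectors slightly to make them generic. Two of these vectors differ in some variable, and an interval as in the claim lies between the two values. The projection of a connected set is an interval, so the two vectors are in different components. Ben-Or's bound gives $(L-1)^C\leq 2^{O(T+n)}$. As $C=\Omega(n/k)$ and $L=\Omega(\log n)$, we obtain $T+n=\Omega(n\log\log n/k)$.
\end{proof}

\paragraph{Remark.}
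The vertex $c$ of Lemma~\ref{lem:five} is the vertex of the subpath that is farthest above the line $p_ip_j$. So the theorem also holds for data structures that never form the hull and only return the extreme vertex of a subpath in a query direction.

\section{Concluding Remarks}
\label{sec:con}

By Theorems~\ref{theo:upper} and~\ref{theo:lower}, the preprocessing time needed for query time $O(\log h+t)$ is $n\log\log n/2^{\Theta(t)}$, until it becomes linear at $t=\Theta(\log\log\log n)$. Linear space suffices over the whole range. The path has to be simple for these bounds: for an arbitrary sequence of points, the single query $(1,n)$ already forces $\Omega(n\log n)$ preprocessing time~\cite{BenOr}.

Both theorems concern the real RAM without the floor function. The lower bound does not cover algorithms that manipulate the bits of integer coordinates, and we do not know whether linear preprocessing time and $O(\log h)$ query time are possible together for such algorithms. Our data structure relies on word operations on indices, and we also leave open what can be achieved on a pointer machine.

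\end{document}
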